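# The Sorkin-Johnston vacuum in asymptotically de Sitter spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sorkin-Johnston (SJ) vacuum is defined on bounded regions, so on an unbounded spacetime it must be obtained as a limit. In de Sitter space this limit is known for particular time cut-offs, and is an $\alpha$-vacuum when it exists. We construct it for heavy ("principal series") fields on every spatially compact asymptotically de Sitter spacetime, in any dimension and without symmetry. With equal cut-offs in the past and future, it is the geometric mean of the in- and out-vacua. All ways of exhausting the spacetime give the same limit if and only if these two vacua coincide. The states we construct can be Hadamard only if light rays reflected at infinity close up, which fails for generic metrics. On de Sitter space itself we decide, for every non-critical mass, whether the known answer survives a change of cut-off. Where it does not, even de Sitter invariance can be lost.

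## 1 Introduction

A free quantum field on a non-stationary spacetime has no state of lowest energy, and some other principle is needed to select a vacuum. The proposal of Sorkin and Johnston takes the two-point function to be the positive part of the commutator, viewed as an operator on square-integrable functions [1–3]. This defines a pure state on any bounded globally hyperbolic region [4]. To treat a whole spacetime one lets the region grow.

Aslanbeigi and Buck [5] carried out this programme in $D=d+1$ dimensional de Sitter space. They cut off the time coordinate and diagonalised the commutator mode by mode. Whenever the limit existed, it was a de Sitter invariant $\alpha$-vacuum [6]. Above the critical mass $m_*=d/2$ (we set the de Sitter radius to one), they found the Euclidean vacuum on the global patch for even $D$, the in/out-vacuum for odd $D$, and the out-vacuum on the Poincaré patch. Their coefficients diverged for light fields on the Poincaré patch and for a discrete set of masses on the global patch.

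At finite volume, SJ states depend on the region and need not be Hadamard [4], although a smoothed prescription gives Hadamard states on static and expanding spacetimes [7]. Surya, Nomaan X and Yazdi [8] stressed that the way the infinite-volume limit is taken may matter. Their causal set simulations also departed from the $\alpha$-vacua. A calculation for conformally coupled fields on de Sitter slabs [9] agreed with [5].

This leaves three questions. Does the limit exist when there is no symmetry with which to separate modes? Does it depend on the regions used? Is the Hadamard state found in four dimensions stable under a change of the metric?

We answer them for $m>m_*$ on the asymptotically de Sitter spacetimes defined in Section 3.1. A cut-off has a *profile* $w=(w_+,w_-)$ if its future and past boundaries recede at the position-dependent rates $w_+$ and $w_-$.

**I. Existence.** For every smooth positive profile, the SJ states converge to a pure Gaussian state $H_w$. For time slabs it is given by (3.6). For symmetric slabs it is the geometric mean of the in- and out-vacua.

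**II. Uniqueness.** The SJ states of *all* exhaustions, with or without a profile, converge to a common limit if and only if the in- and out-vacua coincide. The limit is then that vacuum.

**III. The Hadamard condition.** If $H_w$ is Hadamard, then every light ray closes up after one reflection at each of $\mathcal I^+$ and $\mathcal I^-$, and $w_+$ and $w_-$ agree at the two ends of every light ray. For an open dense set of metrics, no profile gives a Hadamard state.

We also treat de Sitter space itself for all $m\ge0$ other than $m_*$. Write $\nu=\sqrt{m_*^2-m^2}$, and call a mass $m<m_*$ *resonant* if $d/2-\nu$ is an integer.

| Patch | $D$ | $m>m_*$ | $m<m_*$, not resonant | $m<m_*$, resonant |
|---|---|---|---|---|
| Global | even | depends on the cut-off | depends on the cut-off | always diverges |
| Global | odd | always in = out | depends on the cut-off | always diverges |
| Poincaré | any | always out | always diverges | always diverges |

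*Table 1. The infinite-volume SJ vacuum in de Sitter space. "Always" means along every exhaustion.*

**IV. De Sitter space.** Table 1 holds. In the cases that depend on the cut-off, the limit is de Sitter invariant if and only if $w_+(y)/w_-(-y)$ is constant on $S^d$. (Profiles for light fields are defined in Section 4.2.)

Thus the invariance found on the global patch in [5] relies, in most cases, on the antipodal symmetry of the cut-off.

We use Vasy's asymptotic expansions for the Klein-Gordon equation [10] and standard microlocal analysis. The averaging of past and future frequency splittings in Result I has a precedent for Dirac fields on exact de Sitter space, due to Finster and Reintjes [11].

## 2 Background and the SJ vacuum

### 2.1 Quantum field theory in curved spacetime

Let $M$ be globally hyperbolic of dimension $D\ge2$, let $P=\Box-m^2$, and let $\Delta=G_R-G_A$ be the Pauli-Jordan operator. The space $\mathcal S=\Delta C_0^\infty(M;\mathbb R)$ consists of the real smooth solutions with compactly supported Cauchy data. Its symplectic form is $\sigma(\Delta f,u)=\int fu\,dV$. If a smooth function $\chi$ rises from $0$ to $1$ between two Cauchy surfaces, then $P(\chi u)$ has compact support and

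$$\Delta P(\chi u)=u,\qquad u\in\mathcal S. \tag{2.1}$$

A Gaussian state is specified by its anticommutator, which is the quadratic form $H(\Delta f)=2\langle\phi(f)^2\rangle$ on $\mathcal S$. We use one letter for a quadratic form and its bilinear form. Positivity of the state means

$$H(u)H(u')\ge\sigma(u,u')^2. \tag{2.2}$$

The state is pure if and only if $H(u)=\sup_{u'\neq0}\sigma(u,u')^2/H(u')$ for all $u$ [12].

A familiar polar decomposition [13] produces pure states from other positive forms. Call a positive definite form $q$ on $\mathcal S$ *admissible* if $\sigma(u,u')=q(Bu,u')$ for an injective skew-adjoint operator $B$ on the $q$-completion, with $\mathcal S$ as a core. Write $B=J|B|$ and set

$$H^q(u)=q(u,|B|u). \tag{2.3}$$

This is a pure state, because $\sigma(u,u')=q(J|B|^{1/2}u,|B|^{1/2}u')$, $J$ is orthogonal and $|B|^{1/2}\mathcal S$ is dense.

If $B$ and $B^{-1}$ are bounded, then $J$ is the *only* bounded complex structure that commutes with $B$ and makes $\sigma(\cdot,J\cdot)$ symmetric and positive. Indeed, for any such $J$, the identity $B=J(-JB)$ is a polar decomposition.

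### 2.2 The SJ vacuum

An *exhaustion* is a sequence of open, relatively compact, causally convex regions $O_n$ such that each compact set lies in all but finitely many of them. The restriction $X_n$ of $i\Delta$ to $L^2(O_n)$ is bounded and self-adjoint [4]. The SJ two-point function is its positive part, so

$$H_n(u)=\langle f,|X_n|f\rangle,\qquad u=\Delta f,\quad f\in C_0^\infty(O_n).$$

For each $u$ this is defined for large $n$. Convergence of states will mean convergence of $H_n(u)$ for all $u$, which implies convergence of all smeared correlators.

We shall not diagonalise $X_n$. Instead we compare $H_n$ with

$$q_n(u)=\int_{O_n}u^2\,dV,\qquad p_n(u)=\inf\{\|f\|^2:\ f\in C_0^\infty(O_n),\ \Delta f=u\}.$$

The spectral theorem gives

$$H_n(u)=\frac2\pi\int_0^\infty I_n(s)\,ds,\qquad I_n(s)=\Big\langle f,\frac{X_n^2}{X_n^2+s^2}f\Big\rangle. \tag{2.4}$$

This is an instance of the integral representation of operator means [14]. Completing the square, with $g$ ranging over real functions in $C_0^\infty(O_n)$, gives

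$$I_n(s)=\inf_g\big\{\|f-g\|^2+s^{-2}q_n(\Delta g)\big\}=\sup_g\big\{2\sigma(u,\Delta g)-q_n(\Delta g)-s^2\|g\|^2\big\}. \tag{2.5}$$

The first expression implies

$$I_n(s)\le p_n(u')+s^{-2}q_n(u-u'),\qquad u'\in\mathcal S. \tag{2.6}$$

### 2.3 Removing the cut-off

We will use three general facts.

**(a) Upper bounds suffice.** *If $H$ is pure and $\limsup H_n\le H$ on $\mathcal S$, then $H_n\to H$.*

By (2.2), $\liminf H_n(u)\ge\sigma(u,u')^2/H(u')$ for every $u'\neq 0$. The supremum of the right side is $H(u)$.

**(b) Convergence.** *Suppose that $q$ is admissible and that, for some $c_n>0$ and all $u\in\mathcal S$,*

$$q_n(u)/c_n\to q(u),\qquad \limsup c_np_n(u)\le q(Bu). \tag{2.7}$$

*Then $H_n\to H^q$.*

Rescale $s$ in (2.4), so that the integrand is $c_nI_n(c_ns)$. By (2.6) with $u'=u$ and $u'=0$, it is at most $C\min(1,s^{-2})$ for large $n$. Since $\mathcal S$ is a core,

$$\limsup c_nI_n(c_ns)\le\inf_{u'\in\mathcal S}\{q(Bu')+s^{-2}q(u-u')\}=q\Big(u,\frac{|B|^2}{1+s^2|B|^2}u\Big).$$

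Integrating and using Fatou's lemma gives $\limsup H_n\le H^q$. Now apply (a).

**(c) Divergence.** *If $u\in\mathcal S$ is square-integrable on $M$ and $p_n(u)\to0$, then $H_n(u')\to\infty$ whenever $\sigma(u,u')\ne0$.*

The Cauchy-Schwarz inequality gives $H_n(u)^2\le p_n(u)q_n(u)\to0$, and the claim follows from (2.2).

## 3 The SJ vacuum on asymptotically de Sitter spacetimes

### 3.1 The in- and out-vacua

We call a globally hyperbolic spacetime *asymptotically de Sitter* if it consists of a compact central slab, bounded by two spacelike Cauchy surfaces, and two ends $\{\pm t\ge t_0\}\times\Sigma$ on which

$$ds^2=-dt^2+x^{-2}h_\pm(x),\qquad x=e^{-|t|}\le x_0=e^{-t_0}.$$

Here $\Sigma$ is a closed $d$-manifold, and the Riemannian metrics $h_\pm(x)$ are smooth down to $x=0$. The boundaries $x=0$ are $\mathcal I^\pm$. No field equation is imposed on the metric.

On either end let $dy$ be the volume element of $h_\pm(0)$. Write $dV=\varrho^2dt\,dy$ and $v=\varrho u$, so that $\sigma(u,u')=\int(v\dot v'-\dot vv')\,dy$.

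Throughout this section $\kappa=\sqrt{m^2-m_*^2}>0$. Vasy [10, Theorem 1.1 and the converse following it] showed that every $u\in\mathcal S$ has the form

$$v=\kappa^{-1/2}\,\mathrm{Re}\big[(a_\pm(y)+O(x))e^{-i\kappa t}\big],\qquad t\to\pm\infty, \tag{3.1}$$

where the $O(x)$ term is smooth in $(x,y)$. Each map $u\mapsto a_\pm$ is a bijection onto $C^\infty(\Sigma;\mathbb C)$. It follows that $\sigma(u,u')=\mathrm{Im}\int\overline{a_\pm}\,a'_\pm\,dy$.

The out- and in-vacua are the pure states

$$H_{\rm out}(u)=\|a_+\|^2,\qquad H_{\rm in}(u)=\|a_-\|^2.$$

Their complex structures $J_\pm$ multiply $a_\pm$ by $i$.

Appendix A establishes two further facts. First, both forms are equivalent to the squared Sobolev norm of orders $(\frac12,-\frac12)$ of the Cauchy data. They therefore have a common completion $\mathcal K$. Second, on either end, the complex solution $z$ asymptotic to $ae^{-i\kappa t}$ can be written as

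$$z=e^{-i\kappa t}a_t+r,\qquad \iint\big(|r|^2+|\partial_ta_t|^2\big)dt\,dy+\int\sup_t|a_t|^2\,dy\le C\|a\|^2. \tag{3.2}$$

The slowly varying amplitude $a_t$ contains the wavelengths that are outside the horizon at time $t$.

### 3.2 Cut-offs with a profile

For large $n$, the region $O_n$ contains the central slab. By causal convexity, it meets the ends in sets of the form $t_0\le\pm t<T_n^\pm(y)$. We say that the exhaustion has *profile* $w$ if

$$T_n^\pm/\lambda_n\to w_\pm\quad\text{uniformly}$$

for some $\lambda_n\to\infty$, where $w_\pm$ are smooth and positive. Every such pair occurs, since the surfaces $\pm t=nw_\pm(y)$ are spacelike for large $n$.

Put $c_n=\lambda_n/2\kappa$. Averaging the square of (3.1) over time gives

$$\frac{q_n(u)}{c_n}\to q_w(u)=\int w_+|a_+|^2dy+\int w_-|a_-|^2dy. \tag{3.3}$$

This form defines the topology of $\mathcal K$. It is admissible, with

$$q_w(u,u')=\sigma(u,Z_wu'),\qquad Z_w=J_+w_++J_-w_-,\qquad B=-Z_w^{-1}, \tag{3.4}$$

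where $w_\pm$ acts by multiplying $a_\pm$.

It remains to check the second condition in (2.7). Let $\chi$ rise from $0$ to $1$ within a compact subset of $(0,1)$, and put $\chi_n=\chi(t/\lambda_nw_+)$. For $u_+\in\mathcal S$, the source $f_n=P(\chi_nu_+)$ is supported in $O_n$ for large $n$. Moreover $\varrho f_n=-2\dot\chi_n\dot v$ up to terms of $L^2$ norm $o(\lambda_n^{-1/2})$. The time average of $\dot v^2$ is $\kappa|a_+|^2/2$, so

$$c_n\|f_n\|^2\to\int_0^1\chi'(s)^2ds\int\frac{|a_+(u_+)|^2}{w_+}\,dy.$$

The first factor can be made arbitrarily close to $1$. The same construction works in the past end, and the two sources have disjoint supports. By (2.1), every splitting $u=u_++u_-$ in $\mathcal S$ therefore gives

$$\limsup c_np_n(u)\le\int\frac{|a_+(u_+)|^2}{w_+}\,dy+\int\frac{|a_-(u_-)|^2}{w_-}\,dy. \tag{3.5}$$

By density this also holds for splittings in $\mathcal K$. For $u_\pm=-J_\pm w_\pm Bu$, the right side is $q_w(Bu)$. Fact (b) now shows that **the SJ states converge to $H_w:=H^{q_w}$**. We write $J_w$ for its complex structure.

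Consider slabs whose future and past heights are in the ratio $\theta:(1-\theta)$, with $0<\theta<1$. The operator $N=-J_+J_-$ is positive with respect to $H_{\rm out}$, since $H_{\rm in}(u)=H_{\rm out}(u,Nu)$. It obeys $J_+NJ_+^{-1}=N^{-1}$. In this case $Z_w=J_+(\theta+(1-\theta)N)$, so

$$|B|^{-2}=\big(\theta+(1-\theta)N\big)\big(\theta+(1-\theta)N^{-1}\big).$$

Equation (2.3) becomes

$$H_\theta(u)=H_{\rm out}\bigg(u,\ \Big[\frac{\theta+(1-\theta)N}{\theta+(1-\theta)N^{-1}}\Big]^{1/2}u\bigg). \tag{3.6}$$

For $\theta=\frac12$ the operator is $N^{1/2}$, and $H_{1/2}$ is the geometric mean of $H_{\rm in}$ and $H_{\rm out}$. This proves Result I.

### 3.3 Arbitrary cut-offs

At each spectral value of $N$ other than $1$, the bracket in (3.6) is strictly monotone in $\theta$. A common limit for all exhaustions therefore requires $H_{\rm in}=H_{\rm out}$.

Conversely, suppose that $H_{\rm in}=H_{\rm out}$, so that $J_+=J_-=:J$. We use $H_{\rm out}$ as the inner product on $\mathcal K$. Let $O_n$ be any exhaustion. Its boundaries may be very irregular, and $q_n$ need not converge after any rescaling. We show instead that $q_n$ is nearly $J$-invariant.

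Let $R_n(u)=\frac12[q_n(u)+q_n(Ju)]$. By (3.2), this is a bounded form on $\mathcal K$ for each $n$. We have

$$2R_n(u)=\int_{O_n}|u-iJu|^2dV,\qquad q_n(u)-q_n(Ju)=\mathrm{Re}\int_{O_n}(u-iJu)^2dV.$$

On each end, $z=\sqrt\kappa\,\varrho(u-iJu)$ has the form (3.2). Each line $y=\text{const}$ meets $O_n$ in an interval $I$, and integration by parts gives

$$\Big|\int_Ie^{-2i\kappa t}a_t^2\,dt\Big|\le\frac1\kappa\Big(\sup_t|a_t|^2+\int_I|a_t||\partial_ta_t|\,dt\Big).$$

The $L^2$ norm of $a_t$ over the part of $O_n$ in that end is at most $C(R_n(u)^{1/2}+\|u\|)$. The central slab contributes at most $C\|u\|^2$ to either integral. Integrating over $y$, and applying Cauchy-Schwarz to this term and to those containing $r$, we find

$$|q_n(u)-R_n(u)|\le C\|u\|\big(R_n(u)^{1/2}+\|u\|\big)\le\epsilon R_n(u)+C_\epsilon\|u\|^2. \tag{3.7}$$

Here $0<\epsilon<1$ is arbitrary and $C_\epsilon>0$ does not depend on $n$.

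Regard the forms as operators on $\mathcal K$. Set $Q=(1+\epsilon)R_n+C_\epsilon$ and $\delta=\sqrt{(1-\epsilon)/(1+\epsilon)}$. Then $Q$ commutes with $J$, and

$$\delta^2Q-2C_\epsilon\le q_n\le Q.$$

If $u'=\Delta g$ with $g$ supported in $O_n$, then $\sigma(u',u'')^2\le\|g\|^2\langle u'',Qu''\rangle$ for all $u''$. Since $\sigma(u',u'')=\langle Ju',u''\rangle$, this implies $\|g\|^2\ge\langle u',Q^{-1}u'\rangle$. The second expression in (2.5) now gives

$$I_n(s)\le\sup_{u'}\big\{2\langle Ju,u'\rangle-\langle u',(\delta^2Q+s^2Q^{-1}-2C_\epsilon)u'\rangle\big\}.$$

Observe that $\delta^2Q+s^2Q^{-1}\ge2\delta s$. For $s\ge s_1:=C_\epsilon/\epsilon\delta$ it follows that

$$I_n(s)\le(1-\epsilon)^{-1}\big\langle u,(\delta^2Q+s^2Q^{-1})^{-1}u\big\rangle.$$

The integral of $(\delta^2Q+s^2Q^{-1})^{-1}$ over $s>0$ equals $\pi/2\delta$, whatever $Q$ is. For $s\le s_1$ we use $I_n(s)\le p_n(u)$. Hence

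$$H_n(u)\le\frac2\pi s_1\,p_n(u)+\frac{H_{\rm out}(u)}{(1-\epsilon)\delta}. \tag{3.8}$$

For fixed large $\lambda$, the source $P(\chi(t/\lambda)u)$ eventually lies in $O_n$ and has squared norm $O(1/\lambda)$. Thus $p_n(u)\to0$. Letting $n\to\infty$ and then $\epsilon\to0$ gives $\limsup H_n\le H_{\rm out}$. Fact (a) completes the proof of Result II.

### 3.4 The Hadamard condition

A nonzero covector $\zeta$ on $\mathcal I^+$ is the spatial momentum of exactly one positive-frequency light ray. Let $\Phi(\zeta)$ be the spatial momentum of that ray at $\mathcal I^-$, including its base point. The negative-frequency ray through $\zeta$ ends at $-\Phi(-\zeta)$. The closing condition in Result III is

$$\Phi(\zeta)=-\Phi(-\zeta)\qquad\text{for all }\zeta. \tag{3.9}$$

It says that two rays arriving at a point of $\mathcal I^+$ from opposite directions left a single point of $\mathcal I^-$ in opposite directions.

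There is a pure Gaussian Hadamard state whose complex structure $J_0$ is pseudodifferential on Cauchy data. Its principal symbol is the usual splitting into positive and negative frequencies [15]. Any two Hadamard two-point functions differ by a smooth kernel [16]. If $H_w$ is Hadamard, then $J_w-J_0$ is therefore compact on $\mathcal K$. This compactness is all that we shall use.

A *packet at* $\zeta$ is a family $b_k\in C^\infty(\Sigma)$, $k\to\infty$, whose Sobolev norms satisfy $\|b_k\|_s=O(k^s)$ for every real $s$, and whose semiclassical measure at scale $1/k$ is the unit mass at $\zeta$. Coherent states are examples. Packets at different points are asymptotically orthogonal.

Let $\Lambda_0=(1-\nabla^2)^{1/2}$ on $\mathcal I^\pm$, and define

$$\mathfrak h(z)=\sqrt{\pi/2}\;e^{i\pi/4-\pi\kappa/2}H^{(1)}_{i\kappa}(z)\simeq\begin{cases}z^{-1/2}e^{iz},&z\to\infty,\\ \gamma_1z^{i\kappa}+\gamma_2z^{-i\kappa},&z\to0.\end{cases}$$

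Both constants are nonzero, with $|\gamma_2/\gamma_1|=e^{-\pi\kappa}$.

Take a packet $b_k$ at $\zeta$. Let $u_k$ and $u_k'$ be the complex solutions whose $v$ is asymptotic at $\mathcal I^+$ to $\mathfrak h(x\Lambda_0)b_k$ and $\overline{\mathfrak h}(x\Lambda_0)b_k$ respectively. Appendix B shows that, up to $o(1)$ in $\mathcal K$, their Cauchy data are packets of purely positive and purely negative frequency on the two rays through $\zeta$. They are thus approximate eigenvectors of $J_0$ with opposite eigenvalues $\pm i$. They tend weakly to zero, so the same is true for $J_w$. Since $J_w$ preserves the Hermitian extension of $q_w$,

$$q_w(u_k,u_k')\to0. \tag{3.10}$$

We now compute this quantity directly. Evolution through the central slab preserves the sign of the frequency up to $O(1/k)$ and carries each packet along its ray [17]. Apply Appendix B at $\mathcal I^-$, where the roles of $\mathfrak h$ and $\overline{\mathfrak h}$ are exchanged. Up to $o(1)$, the two solutions are asymptotic there to $\overline{\mathfrak h}(x\Lambda_0)\tilde b_k$ and $\mathfrak h(x\Lambda_0)\tilde b_k'$. Here $\tilde b_k$ is a packet at $\Phi(\zeta)$ and $\tilde b'_k$ is a packet at $-\Phi(-\zeta)$. Their normalisation follows from conservation of $\sigma$.

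For $v\simeq c\,e^{-i\kappa t}+c'e^{i\kappa t}$, the Hermitian extension of $|a|^2$ is $2\kappa(|c|^2+|c'|^2)$. Let $y$ and $y'$ be the base points of $\zeta$ and $\Phi(\zeta)$. The operators $\Lambda_0^{\pm i\kappa}$ commute with $w_\pm$ to leading order, so

$$q_w(u_k,u'_k)=4\kappa\Big[\overline{\gamma_1\gamma_2}\,w_+(y)+\gamma_1\gamma_2\,w_-(y')\langle\tilde b_k,\tilde b_k'\rangle\Big]+o(1).$$

Comparison with (3.10) gives $|\langle\tilde b_k,\tilde b'_k\rangle|\to w_+(y)/w_-(y')>0$. The two packets must therefore sit at the same point, which is (3.9). We also obtain $w_+(y)\le w_-(y')$, and reversing time gives equality.

Failure of (3.9) is an open condition in the smooth topology on the compactified metric. To see that it is dense, suppose that (3.9) holds. Replace $h_+(x)$ by $(1+\epsilon\chi(x))^{-2}h_+(x)$, where $\chi\ge0$ is a nonzero bump function on $(0,x_0)$. The two families of rays evolve in $x$ with the opposite Hamiltonians $\pm(1+\epsilon\chi)|\zeta|_{h_+(x)}$.

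To first order, and up to a common sign, the two sides of (3.9) are then precomposed with the Hamiltonian flows of $\epsilon\Theta_1$ and $-\epsilon\Theta_2$. Here $\Theta_i$ is the integral of $\chi|\zeta|_{h_+}$ along the corresponding unperturbed ray. The function $\Theta_1+\Theta_2$ is positive and homogeneous of degree one, so its Hamiltonian vector field never vanishes. Hence (3.9) fails for all small $\epsilon\ne0$. This proves Result III.

We add two consequences. First, unitary equivalence of the Fock representations of $J_w$ and $J_0$ would make $J_w-J_0$ Hilbert-Schmidt [18]. When (3.9) fails, the SJ representation is therefore inequivalent to the Hadamard one.

Second, consider an asymptotically de Sitter closed cosmology

$$ds^2=\Omega(\eta)^{-2}\big(-d\eta^2+ds^2_{S^d}\big),\qquad 0<\eta<\eta_*,\quad d\ge2.$$

Condition (3.9) says that $\eta_*\in\pi\mathbb Z$. The null energy condition reads $\Omega''+\Omega\ge0$. Integrating it against $\sin(\pi\eta/\eta_*)$ gives $\eta_*\ge\pi$, with equality only for de Sitter space. Among such cosmologies obeying the null energy condition with $\eta_*<2\pi$, only de Sitter space can have a Hadamard $H_w$.

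## 4 The SJ vacuum on de Sitter space

### 4.1 The SJ vacuum on the Poincaré patch

Here $ds^2=-dt^2+e^{2t}dy^2$ with $y\in\mathbb R^d$. We put $x=e^{-t}$ and $v=e^{dt/2}u$ for all real $t$. The regions $O_n$ are now bounded in space as well as in time. In terms of the Bessel function $\mathrm J_\nu$, let

$$F_\nu(\rho)=\Gamma(1+\nu)(\rho/2)^{-\nu}\,\mathrm J_\nu(\rho).$$

This is an even entire function of exponential type, with $F_\nu(0)=1$.

For $m>m_*$, the solution asymptotic to $ae^{-i\kappa t}$ is $z=e^{-i\kappa t}F_{i\kappa}(x|\nabla|)a$. By the Paley-Wiener theorem and the constancy of the Wronskian, $\mathcal S$ corresponds to $a\in C_0^\infty(\mathbb R^d;\mathbb C)$.

Take $a_t=e^{x^2\nabla^2}a$. The functions $F_{i\kappa}(\rho)-e^{-\rho^2}$ and $\rho^2e^{-\rho^2}$ belong to $L^2(d\rho/\rho)$. Plancherel's theorem and the maximal theorem quoted in Appendix A therefore give (3.2) on the *whole* patch. The proof of (3.8) applies with one end and no central slab. **Every exhaustion gives the out-vacuum.**

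For $0\le m<m_*$, take $v=e^{-\nu t}F_\nu(x|\nabla|)\mu$, where $\mu\in C_0^\infty(\mathbb R^d)$ is real, nonzero and has zero integral. This defines $u\in\mathcal S$, and

$$\int u^2dV=\text{const}\int|\xi|^{-2\nu}|\hat\mu(\xi)|^2d\xi<\infty,$$

because $2\nu\le d$ and $\hat\mu(0)=0$. The source $P(\chi(t-T)u)$ has norm $O(e^{-\nu T})$, so $p_n(u)\to0$. By fact (c), **the SJ states diverge along every exhaustion.**

### 4.2 The SJ vacuum on the global patch

Now $ds^2=-dt^2+\cosh^2t\,ds^2_{S^d}$. Let $\mathcal Au(t,y)=u(-t,-y)$ be the antipodal map. It reverses $\sigma$ and commutes with the de Sitter group. We write $\tilde w(y)=w_-(-y)$. Invariance refers to the identity component of the group.

**Heavy fields.** Appendix C shows that $\mathcal A$ acts on $a=a_+$ as

$$\mathcal Aa=i\beta a+\mathcal U\overline a,\qquad\beta=\frac{\sin(\pi d/2)}{\sinh\pi\kappa}, \tag{4.1}$$

where $\mathcal U$ is an elliptic pseudodifferential operator. Hence $\mathcal AJ_++J_+\mathcal A=-2\beta$, and

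$$J_-=-\mathcal AJ_+\mathcal A=J_++2\beta\mathcal A.$$

For odd $D$ we have $\beta=0$. By Result II, every exhaustion gives the in/out-vacuum.

For even $D$ we have $\beta\ne0$. The operator (3.4) for slabs is

$$Z_\theta=J_++2\beta(1-\theta)\mathcal A=J_--2\beta\theta\mathcal A.$$

Its square is $-1-4\beta^2\theta(1-\theta)$, so

$$H_\theta=\frac{\theta H_{\rm out}+(1-\theta)H_{\rm in}}{\sqrt{1+4\beta^2\theta(1-\theta)}}. \tag{4.2}$$

For even $D$, the in- and out-vacua are $\alpha$-vacua with $\tanh\alpha=e^{-\pi\kappa}$ and phases differing by $\pi$ [5, 19]. Thus (4.2) is an $\alpha$-vacuum with

$$\tanh2\alpha=|2\theta-1|\,\mathrm{sech}\,\pi\kappa.$$

The Euclidean vacuum found in [5] is the case $\theta=\frac12$.

For a general profile, let $Y_f$ denote the operator $a\mapsto ifa$, where $f$ is a real function on $S^d$. Then $Z_w=Y_{w_+}-\mathcal AY_{\tilde w}\mathcal A$. The first term commutes with $J_+$ and the second with $J_-$. Using the two expressions for $Z_\theta$, and then (4.1), we obtain

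$$[Z_w,Z_\theta]\,a=2\beta\,[Y_f,\mathcal A]\,a=2i\beta\,(f\,\mathcal U+\mathcal Uf)\,\overline a,\qquad f=(1-\theta)w_+-\theta\tilde w. \tag{4.3}$$

Taking principal symbols shows that this commutator vanishes if and only if $f=0$.

If $w_+/\tilde w$ is constant, choose $\theta$ so that $f=0$. The uniqueness statement of Section 2.1 then gives $H_w=H_\theta$.

Conversely, suppose that $H_w$ is invariant under rotations. Then $J_w$ commutes with every rotated copy of $Z_w$. It therefore commutes with their average, which is a positive multiple of some $Z_\theta$. By uniqueness, $J_w$ is a multiple of $Z_\theta$. Since $J_w$ commutes with $Z_w$, equation (4.3) forces $f=0$.

So $H_w$ is invariant exactly when $w_+/\tilde w$ is constant. Combining this with Result III, it is Hadamard exactly when $w_+=\tilde w$, and it is then the Euclidean vacuum.

**Light fields.** Now $v=e^{\nu|t|}(\varphi_\pm+o(1))$ as $t\to\pm\infty$, with smooth $\varphi_\pm$. For each smooth $\mu$ there is also a unique solution with $v=e^{-\nu t}(\mu+O(x))$ at $\mathcal I^+$, the remainder being smooth [10]. On harmonics of degree $L$, that solution has $\varphi_-=\mathcal T_L\mu$, with $\mathcal T_L$ given in (C.1).

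At a resonant mass, $\mathcal T_L=0$ for $L\ge1$. These modes decay exponentially at both ends, and $p_n\to0$ on them as in Section 4.1. By fact (c), every exhaustion diverges. This includes the massless field in every dimension and the conformally coupled field for even $D$.

At the other masses, (C.1) gives

$$\frac{2\nu}{\mathcal T_L}=\varepsilon(-1)^LK_L,\qquad K_L=\frac{2\pi}{\Gamma(\nu)^2\,|\sin\pi(d/2-\nu)|}\,\frac{\Gamma(L+d/2+\nu)}{\Gamma(L+d/2-\nu)},$$

with a fixed sign $\varepsilon$. The $K_L$ are the eigenvalues of a positive elliptic pseudodifferential operator $K$ of order $2\nu$. Hence $\varphi_+$ and $\tilde\varphi(y)=\varepsilon\varphi_-(-y)$ identify $\mathcal S$ with pairs of real smooth functions. Evaluating the Wronskian gives

$$\sigma(u,u')=\langle K\tilde\varphi,\varphi_+'\rangle-\langle K\varphi_+,\tilde\varphi'\rangle. \tag{4.4}$$

For light fields even a bounded displacement of the cut-off matters. Take $T_n^\pm=n+\tau_\pm(y)$ with smooth $\tau_\pm$, and define the profile to be $w_\pm=e^{2\nu\tau_\pm}$. With $c_n=e^{2\nu n}/2\nu$,

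$$q_n(u)/c_n\to\|\xi_1\|^2+\|\xi_2\|^2,\qquad\xi_1=w_+^{1/2}\varphi_+,\quad\xi_2=\tilde w^{1/2}\tilde\varphi.$$

By (4.4), $B(\xi_1,\xi_2)=(G\xi_2,-G^*\xi_1)$, where $G=w_+^{-1/2}K\tilde w^{-1/2}$. Since $G$ is elliptic and invertible, the limiting form is admissible.

To check the second condition in (2.7), first take a solution with $\varphi_+=0$. Then $v\simeq e^{-\nu t}\mu$ with $2\nu\mu=K\tilde\varphi$. Use the source $f_n=P(\chi(t-T_n^+)u)$, where $\chi'\in C_0^\infty(-\infty,0)$ has integral one. With $g(s)=\chi'(s)e^{-\nu s}$ we find

$$c_n\|f_n\|^2\to\frac1{2\nu}\int_{-\infty}^0(g'-\nu g)^2ds\int\frac{\mu^2}{w_+}\,dy.$$

The function $g_0=-4\nu^2se^{\nu s}$ vanishes at $0$ and satisfies $\int g_0e^{\nu s}ds=1$. It is therefore a limit of allowed functions $g$ in the first Sobolev norm. For $g_0$ the $s$-integral equals $8\nu^3$, so

$$\limsup c_np_n(u)\le4\nu^2\int\frac{\mu^2}{w_+}\,dy=\|G\xi_2\|^2.$$

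Solutions with $\varphi_-=0$ are treated in the same way in the past. Adding the two disjointly supported sources gives (2.7). The SJ states thus converge to

$$H_w(u)=\langle\xi_1,(GG^*)^{1/2}\xi_1\rangle+\langle\xi_2,(G^*G)^{1/2}\xi_2\rangle. \tag{4.5}$$

The operator acting on $\varphi_+$ in (4.5) is $w_+^{1/2}(GG^*)^{1/2}w_+^{1/2}$. It is pseudodifferential [20], and its principal symbol is $(w_+/\tilde w)^{1/2}$ times that of $K$. Rotation invariance therefore requires $w_+=c^2\tilde w$ for a constant $c>0$.

In that case $G$ is positive, and (4.5) reduces to

$$H_w(u)=c\,\langle\varphi_+,K\varphi_+\rangle+c^{-1}\langle\tilde\varphi,K\tilde\varphi\rangle. \tag{4.6}$$

This state is de Sitter invariant. Indeed, the splitting of $u$ into a part that is square-integrable near $\mathcal I^+$ and a part that is square-integrable near $\mathcal I^-$ is invariant. By (4.4), each inner product in (4.6) equals $|\sigma(u',\mathcal Au')|$ for one of these parts $u'$. The cut-off of [5] corresponds to $c=1$. This completes the proof of Result IV.

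## 5 Conclusions

For heavy fields, the infinite-volume SJ vacuum exists on every asymptotically de Sitter spacetime in our class once a profile is chosen. The scattering map and the profile determine it. The choice of cut-off is immaterial exactly when the spacetime creates no particles. In particular, the geometry of four-dimensional global de Sitter space does not by itself select an SJ vacuum.

The agreement with the Euclidean vacuum in that case rests on a cancellation between contributions from $\mathcal I^+$ and $\mathcal I^-$. An arbitrarily small, compactly supported change of the metric can spoil the cancellation, and no profile then restores it. The divergences found in [5] below the critical mass, by contrast, persist for every exhaustion. The finite massless and conformally coupled correlators reported on two- and four-dimensional causal sets [8] therefore cannot be explained as a different infinite-volume limit of the continuum SJ states.

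Several cases remain open. We have not treated $m=m_*$, or light fields away from exact de Sitter space. When the in- and out-vacua differ, we have not classified the limits of exhaustions that have no profile. Finally, the conditions of Result III are necessary but not sufficient, as odd-dimensional de Sitter space shows.

## A Estimates near infinity

We prove the two facts stated in Section 3.1, working on the future end. The past end is identical. The norm equivalence is closely related to the Fourier integral operator results of [10], and the device of splitting each frequency band at horizon crossing also appears in [21].

The field equation is

$$\ddot v+(\omega^2+xV)v=0,\qquad\omega^2=\kappa^2+x^2\Lambda^2,\qquad\Lambda^2=1-\varrho\,\nabla^2_{h(x)}\,\varrho^{-1}. \tag{A.1}$$

The function $V$ is smooth in $(x,y)$. The operator $\Lambda^2\ge1$ is elliptic, self-adjoint in $L^2(dy)$ and smooth in $x\in[0,x_0]$, with $\Lambda(0)=\Lambda_0$. For $\psi=x^{1/2}v$, with primes denoting $\partial_x$, the equation becomes

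$$\psi''+\big(\Lambda^2+(\kappa^2+\tfrac14)x^{-2}+x^{-1}V\big)\psi=0. \tag{A.2}$$

### A.1 Two energies

Define

$$E_s=\|\Lambda^sv\|^2+\|\Lambda^s\omega^{-1}\dot v\|^2\qquad(s=-1,0,1),$$

$$\mathcal F_s=\|\Lambda^s\psi'\|^2+\|\Lambda^{s+1}\psi\|^2+(\kappa^2+\tfrac14)x^{-2}\|\Lambda^s\psi\|^2\qquad(s=-1,0).$$

We regard both as functions of $x$. Allow a source $S$ on the right of (A.1) and a source $\tilde S$ on the right of (A.2). We claim that

$$E_s(x)^{1/2}\le CE_s(0)^{1/2}+C\int_0^x\|\Lambda^s\omega^{-1}S\|\,\frac{dx'}{x'}, \tag{A.3}$$

$$\mathcal F_s(x)^{1/2}\le C\mathcal F_s(x_*)^{1/2}+C\int_{x_*}^x\|\Lambda^s\tilde S\|\,dx'\qquad(x\ge x_*), \tag{A.4}$$

with $C$ independent of $x$ and $x_*$.

In $\dot E_s$, the terms containing $\omega^2v$ cancel. The term containing $V$ is $O(x)E_s$. Differentiating the explicit factor $x^2$ in $\omega^{-2}$ gives a non-negative term.

The remaining terms contain $\partial_t\Lambda^2$, which is $x$ times a second-order operator with bounded smooth coefficients. They too are $O(x)E_s$, because:

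- $\Lambda^{-1}(\partial_t\Lambda^2)\Lambda^{-1}$ is $O(x)$ in the Sobolev norms of orders $0$ and $1$, and hence in the norm $\|\omega\,\cdot\|$. This controls the derivative of $\Lambda^{2s}$.
- $\Lambda^{s-1}(\partial_t\Lambda^2)\Lambda^{-s-1}$ is $O(x)$ on $L^2$, and $\|x\Lambda\omega^{-1}\|\le1$. This controls the rest of the derivative of $\omega^{-2}$.

Therefore $\dot E_s\ge-CxE_s-2E_s^{1/2}\|\Lambda^s\omega^{-1}S\|$. Integrating backwards from $t=\infty$ gives (A.3).

In $\mathcal F_s'$, differentiating $x^{-2}$ gives a negative term. The terms containing $V$ or $\partial_x\Lambda^2$ are bounded by $C\mathcal F_s$. This gives (A.4).

Finally, $\psi'=x^{-1/2}(v/2-\dot v)$ implies

$$\mathcal F_s\le Cx^{-1}(E_s+x^2E_{s+1}). \tag{A.5}$$

### A.2 Frequency bands

Let $z\simeq ae^{-i\kappa t}$. Write $a=\sum_{j\ge0}a_j$, where $a_j$ has $\Lambda_0$-spectrum in $[2^j,2^{j+1})$. Let $z_j$ be the corresponding solutions, and put $x_j=2^{-j}x_0$.

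Use (A.3) up to $x_j$, then (A.5), then (A.4). For $x\ge x_j$ this gives

$$\mathcal F_s[z_j](x)\le C\,2^{(2s+1)j}\|a_j\|^2,\qquad\text{and in particular}\qquad\|z_j\|\le C(x_j/x)^{1/2}\|a_j\|. \tag{A.6}$$

The difference $z_j-a_je^{-i\kappa t}$ vanishes at infinity. Its source satisfies $\|\omega^{-1}S\|\le Cx\,2^j\|a_j\|$. By (A.3),

$$\|z_j-a_je^{-i\kappa t}\|\le C(x/x_j)\|a_j\|. \tag{A.7}$$

Let $\|u\|_C^2=\|\psi(x_0)\|_{1/2}^2+\|\psi'(x_0)\|_{-1/2}^2$. For $j\le j'$, use (A.6) with $s=0$ for $z_j$ and with $s=-1$ for $z_{j'}$. This gives

$$|\langle z_j,z_{j'}\rangle_C|\le C\,2^{(j-j')/2}\|a_j\|\|a_{j'}\|.$$

Summing yields $\|u\|_C\le C\|a\|$. Conversely,

$$\|a\|^2=\sigma(u,J_+u)\le C\|u\|_C\|J_+u\|_C\le C\|u\|_C\|a\|.$$

The two norms are thus equivalent. Evolution across the compact central slab is bounded and invertible in the Cauchy norm, which proves the first fact.

For (3.2), take $a_t=e^{x^2\nabla^2}a$, with the Laplacian of $h(0)$. By (A.6) and (A.7), the contribution of $a_j$ to the remainder satisfies

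$$\|r_j\|\le C\min(x/x_j,\,x_j/x)^{1/2}\|a_j\|.$$

This kernel is uniformly summable in $j$ and uniformly integrable against $dx/x$. Schur's test gives $\int\|r\|^2dt\le C\|a\|^2$. The bound on $\partial_ta_t$ follows from the spectral theorem. The bound on $\sup_t|a_t|$ is Stein's maximal theorem [22], which states that the maximal function of a symmetric diffusion semigroup is bounded on $L^2$.

## B Wave packets near infinity

Let $U(x)$ solve $U'=i\Lambda(x)U$ with $U(0)=1$. It is unitary, is bounded and invertible on every Sobolev space, and carries packets along rays by Egorov's theorem [17].

Let $b$ be a packet, and let $v$ be the solution asymptotic to $\mathfrak h(x\Lambda_0)b$. We show that, at $x=x_0$,

$$(\Lambda^{1/2}\psi,\ \Lambda^{-1/2}\psi')=(Ub,\ iUb)+O(k^{-1/3})\quad\text{in }L^2. \tag{B.1}$$

Complex conjugation gives the corresponding statement for $\overline{\mathfrak h}$. We match two approximations at $x_*=k^{-2/3}$.

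**The region $x\le x_*$.** The function $\mathfrak h(x\Lambda_0)b$ solves (A.1) with $\Lambda$ replaced by $\Lambda_0$ and $V$ omitted. Since $|\mathfrak h(z)|\le Cz^{-1/2}$, its source in the true equation obeys

$$\|\Lambda^s\omega^{-1}S\|\le Ck^s(x^2k+x)(kx)^{-1/2}.$$

By (A.3), the error at $x_*$ has $E_s^{1/2}=O(k^{s-1/2})$. By (A.5), it has $\mathcal F_s^{1/2}=O(k^{s+1/6})$.

**The region $x\ge x_*$.** Use the approximation $\psi_1=\Lambda^{-1/2}Ub$. It satisfies

$$\psi_1''+\Lambda^2\psi_1=\big[(\Lambda^{-1/2})''+i(\Lambda^{-1/2})'\Lambda+i(\Lambda^{1/2})'\big]Ub.$$

The symbols of order $\frac12$ cancel, so the bracket has order $-\frac12$. The full source in (A.2) therefore obeys $\|\Lambda^s\tilde S\|\le Ck^{s-1/2}x^{-2}$. Its integral from $x_*$ to $x_0$ is $O(k^{s+1/6})$.

**Matching.** The function $z^{1/2}\mathfrak h(z)-e^{iz}$ and its derivative are $O(1/z)$. Duhamel's formula gives $\|(U(x_*)-e^{ix_*\Lambda_0})b\|_s=O(k^{s+1}x_*^2)$. The two approximations thus differ at $x_*$ by a relative amount

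$$O\big((kx_*)^{-1}+kx_*^2\big)=O(k^{-1/3}).$$

Each has $\mathcal F_s^{1/2}=O(k^{s+1/2})$, so their difference has $\mathcal F_s^{1/2}=O(k^{s+1/6})$.

By (A.4), $\psi-\psi_1$ has $\mathcal F_s(x_0)^{1/2}=O(k^{s+1/6})$ for $s=-1,0$. Interpolating between these two bounds gives (B.1).

## C Modes on the global patch

On harmonics of degree $L$, with $l=L+d/2$, the field equation is

$$\ddot v+\big(l(l-1)\,\mathrm{sech}^2t-\nu^2\big)v=0.$$

The solution asymptotic to $e^{-\nu t}$ in the future is

$$v_L=e^{-\nu t}\,{}_2F_1\big(l,1-l;1+\nu;(1+e^{2t})^{-1}\big).$$

By Gauss's connection formula, the coefficient of $e^{-\nu t}$ as $t\to-\infty$ is

$$\mathcal T_L=\frac{\Gamma(\nu)\Gamma(1+\nu)}{\Gamma(1+\nu-l)\Gamma(l+\nu)}=(-1)^L\,\frac{\Gamma(\nu)\Gamma(1+\nu)\sin\pi(d/2-\nu)}{\pi}\,\frac{\Gamma(l-\nu)}{\Gamma(l+\nu)}. \tag{C.1}$$

For real $\nu>0$ this is the leading term, and the Wronskian of $v_L(t)$ and $v_L(-t)$ is $2\nu\mathcal T_L$. This gives (4.4).

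For $\nu=i\kappa$ there is a second term of the same size. The coefficient of $e^{i\kappa t}$ is

$$\frac{\Gamma(1+\nu)\Gamma(-\nu)}{\Gamma(l)\Gamma(1-l)}=-\frac{\sin\pi l}{\sin\pi\nu}=i(-1)^L\beta.$$

Hence $a_-=\mathcal T_La-i(-1)^L\beta\,\overline a$. The out-amplitude of $\mathcal Au$ is $(-1)^L\overline{a_-}$. This is (4.1), with $\mathcal U=(-1)^L\overline{\mathcal T_L}$.

By Stirling's formula, the ratio of Gamma functions in (C.1) is an elliptic symbol in $L$ of order $-2\nu$. The degree $L$ is itself a first-order elliptic pseudodifferential operator on $S^d$. Therefore $\mathcal U$ and $K$ are elliptic pseudodifferential operators [17].
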